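\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{quote1}{Theorem \ref{thm:main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of the deformation theorem for Poincar\'{e} duality pairs in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the analogue of Johannson's Deformation Theorem for $PD3$ pairs, due
to Reeves, Scott and Swarup, from a fixed point argument for surface groups.
\end{abstract}

\section{Introduction}

This paper gives a short proof of a theorem of Reeves, Scott and Swarup
\cite{RSS}, which extends Johannson's Deformation Theorem to Poincar\'{e}
duality pairs of dimension $3$. By the work of Jaco and Shalen
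\cite{JacoShalen} and of Johannson \cite{Johannson}, an orientable Haken
$3$--manifold $M$ with incompressible boundary has a characteristic
submanifold $V(M)$. It is cut off by essential annuli and tori, and every
essential annulus in $M$ can be properly homotoped into it. The Deformation
Theorem \cite{Johannson} says that a homotopy equivalence between two such
manifolds can be deformed so that it restricts to a homotopy equivalence of
the characteristic submanifolds and to a homeomorphism of their closed
complements.

The algebraic version needs some terminology. A $PD3$ pair $(G,\partial G)$ is
a group together with a finite family of subgroups, satisfying the duality of
a compact aspherical $3$--manifold with incompressible boundary \cite{BE}. As
in \cite{RSS}, all pairs are orientable. The groups in $\partial G$ are closed
surface groups \cite{EL,EM}, so the pair is represented by spaces
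$(M,\partial M)$, where $M$ is a $K(G,1)$ and $\partial M$ is a closed
orientable surface whose components are aspherical and $\pi_{1}$--injective.

Scott and Swarup \cite{SS03,SS05} constructed a bipartite graph of groups
decomposition $\Gamma_{1,2}^{c}(G)$, which we write as $\Gamma_{G}$. It
depends on $G$ alone. Its $V_{0}$--vertices play the part of the components of
$V(M)$, and its $V_{1}$--vertices that of the complementary pieces. One can
choose $M$ to be a graph of aspherical spaces over $\Gamma_{G}$ whose edge
spaces are annuli and tori. If $X$ is the space of a vertex $v$, then
$\partial_{1}X$ denotes the union of the edge spaces in $X$, and
$\partial_{0}X$ denotes $X\cap\partial M$. These two surfaces fit together to
form a closed surface $\partial X$, which may fail to be $\pi_{1}$--injective.
The corresponding families of groups are written $\partial_{1}v$,
$\partial_{0}v$ and $\partial v$.

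For manifolds without essential annuli, Swarup \cite{Sw} proved Johannson's
theorem by using ends of pairs of groups. Kapovich and Kleiner \cite{KK}
obtained a version of this case for Poincar\'{e} duality pairs. Swarup's method
was extended to all Haken manifolds with incompressible boundary by Jaco
\cite{Jaco} and by Scott and Swarup \cite{SS02}. The latter proof was the
model for \cite{RSS}, whose main result is the following. To our knowledge,
the proof in \cite{RSS} is the only previous one.

\begin{quote1}
Suppose that $(G,\partial G)$ and $(H,\partial H)$ are $PD3$ pairs, and that
an isomorphism $G\rightarrow H$ is given. Let $v$ be a $V_{1}$--vertex of
$\Gamma_{G}$, and let $w$ be its image in $\Gamma_{H}$. Then the isomorphism
takes $\partial_{i}v$ to $\partial_{i}w$, for $i=0,1$, and takes $\partial v$
isomorphically to $\partial w$.

More precisely, if $(M,\partial M)$ and $(N,\partial N)$ represent the pairs
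as above, the isomorphism is induced by a map $f:M\rightarrow N$ which sends
each vertex space $X$ to the corresponding vertex space $Y$ by a homotopy
equivalence, and which for every $V_{1}$--vertex restricts to a homeomorphism
$\partial X\rightarrow\partial Y$ with $f(\partial_{i}X)=\partial_{i}Y$.
\end{quote1}

Here is the idea of our proof. Let $\Omega$ and $\Omega'$ be the sets of
boundary components of the universal covers of $M$ and $N$. By duality, the
finite subsets of even size in $\Omega$ and in $\Omega'$ form isomorphic
$G$--modules. For a subgroup $S$ of $G$, the obstruction to preserving a
subset of odd size in $\Omega'$ is a class in the first cohomology of $S$ with
coefficients in this module. When $S$ is carried by a component $F$ of
$\partial_{0}X$, we compute using $\Omega$, and Poincar\'{e} duality on the
surface $F$ shows that the obstruction vanishes. Unless $F$ is an annulus, the
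invariant subset is a single point and is unique. Uniqueness then makes the
resulting maps of surfaces fit together.

The description of the module is due to Bieri and Eckmann \cite{BE}, and it is
a standard tool in the study of pairs (see \cite{DD} and \cite{KR}). When $F$
is closed, our fixed point argument is a reformulation of Swarup's argument.
We use none of the lemmas of \cite{RSS}. In section \ref{sec:manifolds}, we
recover Johannson's theorem and compare the two proofs.

\section{Proof of the Main result}\label{sec:proof}

We identify $H$ with $G$ by the given isomorphism. Then $\Gamma_{G}$ and
$\Gamma_{H}$ have the same Bass--Serre tree $T$, with the same vertex types.
Each vertex or edge $x$ of $T$ has a stabiliser $G(x)$, and determines
contractible subspaces $\wt{M}_{x}$ and $\wt{N}_{x}$ of the universal covers
$\wt{M}$ and $\wt{N}$. Let $\Omega$ be the $G$--set of components of
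$\partial\wt{M}$. We call its elements \emph{planes}. Primes denote the
corresponding objects for $N$, and everything said about $M$ also applies to
$N$.

We need just two properties of the decomposition. Both come from Scott and
Swarup's construction and main theorem (Theorem 3.14 of \cite{SS05}, restated
as Theorem 2.1 of \cite{RSS2}), and both are also taken as known in
\cite{RSS}. That theorem excludes virtually polycyclic groups, but for those
there is nothing to prove: either both boundaries are empty, or $G$ is
virtually $\Z^{2}$ and $\Gamma_{G}$ is a single $V_{0}$--vertex.

\begin{enumerate}
\item[(A)] \emph{The edge spaces are essential annuli and tori.} Thus each
edge $e$ of $T$ is of one of two kinds. If $G(e)\cong\Z$, then $\wt{M}_{e}$ is
a strip which meets $\partial\wt{M}$ in its two boundary lines, and these lie
in distinct planes, each fixed by $G(e)$. We say that $e$ \emph{joins} these
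planes, and is \emph{attached} to each. Otherwise $G(e)\cong\Z^{2}$, the space
$\wt{M}_{e}$ misses $\partial\wt{M}$, and $G(e)$ fixes no element of $\Omega$.

\item[(B)] \emph{Essential annuli are enclosed by $V_{0}$--vertices.} Thus if
$g\neq1$ fixes two distinct elements of $\Omega$, then $g$ fixes a
$V_{0}$--vertex $u$ of $T$ such that $\wt{M}_{u}$ meets both of these planes.
\end{enumerate}

To explain the second sentence of (B), note that $g$ and the two planes
determine an essential map of an annulus into $(M,\partial M)$. A homotopy of
this map of pairs into a $V_{0}$--vertex space lifts to $\wt{M}$ and gives
$u$. The same can be read from the definition of enclosing by almost invariant
sets (chapter 4 of \cite{SS03}). The set dual to the annulus divides each of
the two planes into two parts which are infinite modulo $\langle g\rangle$. A
vertex $u$ which encloses this set is fixed by $g$, and the part of $\wt{M}$
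beyond any edge at $u$ is almost contained in the set or in its complement. So
neither plane lies beyond such an edge.

Now we fix notation. Let $v$ be a $V_{1}$--vertex of $T$, put $K=G(v)$, and
let $X$ and $Y$ be the quotients by $K$ of $\wt{X}=\wt{M}_{v}$ and
$\wt{Y}=\wt{N}_{v}$. We write $\partial\wt{X}$ and $\partial_{i}\wt{X}$ for the
pre-images of $\partial X$ and $\partial_{i}X$. Let $\Omega_{v}$ be the set of
planes which meet $\wt{X}$, and let $E$ be the set of edges of $T$ at $v$ with
cyclic stabiliser. The set $E$ is the same for $M$ and $N$.

For $\omega\in\Omega_{v}$, let $K_{\omega}$ be its stabiliser in $K$, and put
$\wt{F}_{\omega}=\omega\cap\wt{X}$. This surface is connected, because a path
in $\omega$ which leaves $\wt{X}$ can only return through the same edge space,
and so, by (A), through the same line. Hence the $\wt{F}_{\omega}$ are the
components of $\partial_{0}\wt{X}$, and $\wt{F}_{\omega}$ is the universal
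cover of a component $F_{\omega}$ of $\partial_{0}X$ with fundamental group
$K_{\omega}$. The boundary lines of $\wt{F}_{\omega}$ correspond to the edges
$e\in E$ attached to $\omega$, and have stabilisers $G(e)$. In particular
$F_{\omega}$ is a compact orientable surface with infinite fundamental group.

Call $\omega$ \emph{thin} if $F_{\omega}$ is an annulus, or equivalently if
$K_{\omega}$ is cyclic, and \emph{thick} otherwise. If $\omega$ is thin, then
exactly two edges of $E$ are attached to it, and both have stabiliser
$K_{\omega}$. If $\omega$ is thick, then $F_{\omega}$ is a torus or is
hyperbolic with (possibly empty) geodesic boundary. So a nontrivial element of
$K_{\omega}$ fixes at most one of the edges of $E$ attached to $\omega$, and
some infinite cyclic subgroup of $K_{\omega}$ acts freely on the set of these
edges.

We start by recording what enclosing and duality give.

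\begin{lemma}\label{lem:enclosing}
Let $\omega\in\Omega_{v}$, and suppose that a nontrivial element $g$ of
$K_{\omega}$ fixes a plane $\eta\neq\omega$ of $\Omega$. Then $g$ fixes an
edge of $E$ attached to $\omega$. If $\eta\in\Omega_{v}$, this edge can be
chosen to join $\omega$ to $\eta$.
\end{lemma}

\begin{proof}
Let $u$ be the $V_{0}$--vertex given by (B), and let $e$ be the first edge of
the path in $T$ from $v$ to $u$. As $g$ fixes $v$ and $u$, it fixes $e$. Any
plane which meets both $\wt{M}_{v}$ and $\wt{M}_{u}$ must meet $\wt{M}_{e}$,
so that $e$ is attached to it.
\end{proof}

For a set $\Sigma$, let $\Z_{2}[\Sigma]$ be the $\Z_{2}$--vector space with
basis $\Sigma$, and let $\Delta(\Sigma)$ be the kernel of the augmentation
$\Z_{2}[\Sigma]\rightarrow\Z_{2}$. Its elements are the finite subsets of
$\Sigma$ of even size. Homology has coefficients in $\Z_{2}$ unless others are
shown.

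\begin{lemma}[Bieri and Eckmann \cite{BE}]\label{lem:duality}
The $G$--modules $\Delta(\Omega)$ and $\Delta(\Omega')$ are isomorphic, and
$\Omega$ is empty if and only if $\Omega'$ is.
\end{lemma}

\begin{proof}
As $\wt{M}$ is contractible, we have an exact sequence
\[
0\rightarrow H_{1}(\wt{M},\partial\wt{M})\rightarrow\Z_{2}[\Omega]\rightarrow
\Z_{2}\rightarrow H_{0}(\wt{M},\partial\wt{M})\rightarrow0.
\]
Duality, which is natural in the coefficients, identifies the $G$--module
$H_{i}(\wt{M},\partial\wt{M})$ with $H^{3-i}(G;\Z_{2}G)$. So the kernel and
cokernel of the augmentation depend only on $G$.
\end{proof}

The next result is the heart of the proof.

\begin{proposition}\label{prop:fixedpoint}
Let $\omega\in\Omega_{v}$ be thick. Then $K_{\omega}$ fixes no plane of
$\Omega$ except $\omega$, and fixes exactly one plane $\phi(\omega)$ of
$\Omega'$. Further $\phi(\omega)$ lies in $\Omega_{v}'$ and is thick.
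\end{proposition}

\begin{proof}
Write $S=K_{\omega}$ and $F=F_{\omega}$, and use Lemma \ref{lem:duality} to
regard $\Delta(\Omega)$ and $\Delta(\Omega')$ as a single module $D$. As $S$
fixes $\omega$, the map $\eta\mapsto\eta+\omega$ gives an isomorphism of
$S$--modules
\begin{equation}\label{eq:perm}
\Z_{2}[\Omega-\{\omega\}]\cong D.
\end{equation}

\emph{Step 1: The restriction $H^{1}(F;D)\rightarrow H^{1}(\partial F;D)$ is
injective.}

We must show that $H^{1}(F,\partial F;D)\rightarrow H^{1}(F;D)$ is zero.
Poincar\'{e} duality on $F$ identifies this map with
$H_{1}(F;D)\rightarrow H_{1}(F,\partial F;D)$. By (\ref{eq:perm}), the latter
is the map $H_{1}(\widehat{F})\rightarrow H_{1}(\widehat{F},\partial\widehat
{F})$, where $\widehat{F}$ is the (possibly disconnected) cover of $F$ whose
fibre is the $S$--set $\Omega-\{\omega\}$. A loop in $\widehat{F}$ projects to
a loop in $F$ representing an element of $S$ which fixes a plane other than
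$\omega$. By Lemma \ref{lem:enclosing}, the projected loop is null-homotopic
or is freely homotopic into $\partial F$. The homotopy lifts to $\widehat{F}$,
so the original loop is zero in $H_{1}(\widehat{F},\partial\widehat{F})$, as
required.

\emph{Step 2: $S$ preserves a finite non-empty subset $P$ of $\Omega'$.}

Choose $\eta'\in\Omega'$. The cocycle $s\mapsto s\eta'+\eta'$ defines a class
$c$ in $H^{1}(S;D)=H^{1}(F;D)$. The restriction of $c$ to a subgroup of $S$ is
zero exactly when that subgroup fixes an element of $\eta'+D$, that is, a
finite subset of $\Omega'$ of odd size. Each component of $\partial F$ carries
a group $G(e)$ with $e\in E$, and this group fixes a plane of $\Omega'$, by (A)
for $N$. So $c$ restricts to zero on $\partial F$. By Step 1 we have $c=0$,
which gives $P$.

\emph{Step 3: Uniqueness.}

As $\omega$ is thick, Lemma \ref{lem:enclosing} shows that some infinite
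cyclic subgroup $\langle g\rangle$ of $S$ acts freely on $\Omega-\{\omega\}$.
Thus $\omega$ is the only plane of $\Omega$ fixed by $S$. Also, by
(\ref{eq:perm}), no nontrivial power of $g$ fixes a non-zero element of $D$.
Hence no such power fixes two distinct planes of $\Omega'$, since their sum
lies in $D$. But some nontrivial power of $g$ fixes $P$ pointwise. So $P$
consists of one plane $\phi(\omega)$, and $S$ fixes no other plane of
$\Omega'$.

\emph{Step 4: $\phi(\omega)$ meets $\wt{Y}$.}

Otherwise $\phi(\omega)$ lies in one component of $\wt{N}-\wt{Y}$, and $S$
fixes the edge $e$ at $v$ which leads to this component. As $S$ is not cyclic,
$G(e)\cong\Z^{2}$. So $G(e)$ commutes with $S$, and therefore fixes $\omega$,
the only plane of $\Omega$ fixed by $S$. This contradicts (A). Finally
$\phi(\omega)$ is thick, because its stabiliser in $K$ contains $S$.
\end{proof}

It remains to put the pieces together. Let $\Lambda$ be the graph with vertex
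set $\Omega_{v}$ and edge set $E$, in which each edge connects the two planes
which it joins. The graph $\Lambda'$ has vertex set $\Omega_{v}'$ and the same
edge set.

\begin{proposition}\label{prop:graph}
There is a $K$--equivariant bijection $\phi:\Omega_{v}\rightarrow\Omega_{v}'$
such that an edge of $E$ is attached to $\omega$ if and only if it is attached
to $\phi(\omega)$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:fixedpoint} defines $\phi$ on the thick planes, and by
symmetry defines a map $\psi$ in the other direction. These maps are
$K$--equivariant by uniqueness. Hence $K_{\omega}$ fixes $\psi\phi(\omega)$,
so that $\psi\phi(\omega)=\omega$, and similarly $\phi\psi$ is the identity.
In particular $K_{\omega}=K_{\phi(\omega)}$.

An edge $e\in E$ is attached to a thick plane $\omega$ if and only if
$G(e)\subset K_{\omega}$. For suppose that $G(e)\subset K_{\omega}$, and that
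$e$ joins two planes different from $\omega$. By Lemma \ref{lem:enclosing}, a
generator of $G(e)$ fixes edges of $E$ joining $\omega$ to each of them, which
is impossible as $\omega$ is thick. The converse is clear. So $\phi$ has the
required property on the thick planes.

Now let $\omega$ be thin, put $C=K_{\omega}$, and let its two edges join it to
$\eta_{1}$ and $\eta_{2}$. If $\eta_{1}\neq\eta_{2}$, Lemma
\ref{lem:enclosing} gives an edge fixed by $C$ which joins $\eta_{1}$ to
$\eta_{2}$. In either case $\omega$ lies on a bigon or triangle of $\Lambda$
which is fixed pointwise by $C$. Each plane of this cycle has two edges fixed
by $C$, and so is thin. Thus the cycle is a component of $\Lambda$, and all
its planes and edges have stabiliser $C$. By Lemma \ref{lem:enclosing}, it
contains every plane of $\Omega_{v}$ fixed by $C$. So its edges are precisely
the edges of $E$ with stabiliser $C$.

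These edges are attached to no thick plane of $\Lambda$, and hence to none of
$\Lambda'$. By the preceding paragraph applied to $N$, they also form a cycle
of thin planes in $\Lambda'$. This gives an equivariant bijection between the
thin components of the two graphs. On a triangle, let $\phi$ send the plane
opposite each edge to the plane opposite the same edge. For a bigon, the
stabiliser in $K$ of its edge set acts on each of the two pairs of planes with
kernel $C$, so either bijection between the pairs commutes with this action.
Choose such a bijection for one bigon in each $K$--orbit, and extend
equivariantly.
\end{proof}

We will use Nielsen's theorem in the following form (see Theorem 13.1 of
\cite{Hempel}). A homotopy equivalence between compact connected surfaces with
infinite fundamental group, which restricts to a homeomorphism between their
(possibly empty) boundaries, is homotopic relative to the boundary to a
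homeomorphism.

\begin{theorem}\label{thm:main}
Suppose that $(G,\partial G)$ and $(H,\partial H)$ are $PD3$ pairs, and that
an isomorphism $G\rightarrow H$ is given. Let $v$ be a $V_{1}$--vertex of
$\Gamma_{G}$, and let $w$ be its image in $\Gamma_{H}$. Then the isomorphism
takes $\partial_{i}v$ to $\partial_{i}w$, for $i=0,1$, and takes $\partial v$
isomorphically to $\partial w$.

More precisely, if $(M,\partial M)$ and $(N,\partial N)$ represent the pairs
as above, the isomorphism is induced by a map $f:M\rightarrow N$ which sends
each vertex space $X$ to the corresponding vertex space $Y$ by a homotopy
equivalence, and which for every $V_{1}$--vertex restricts to a homeomorphism
$\partial X\rightarrow\partial Y$ with $f(\partial_{i}X)=\partial_{i}Y$.
\end{theorem}

\begin{proof}
Lift $v$ to $T$, and take $\phi$ from Proposition \ref{prop:graph}. For one
edge $e$ in each $K$--orbit of edges at $v$, choose a $G(e)$--equivariant
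homeomorphism $\wt{M}_{e}\rightarrow\wt{N}_{e}$. If $e\in E$, we can reflect
the strip in its centre line if necessary, so that for each plane $\omega$ to
which $e$ is attached, the boundary line in $\omega$ goes to the boundary line
in $\phi(\omega)$. These choices extend to a $K$--equivariant homeomorphism
$h:\partial_{1}\wt{X}\rightarrow\partial_{1}\wt{Y}$.

For each $\omega\in\Omega_{v}$, the map $h$ sends the boundary of
$\wt{F}_{\omega}$ homeomorphically onto that of $\wt{F}_{\phi(\omega)}'$. As
$K_{\omega}=K_{\phi(\omega)}$ acts freely and these surfaces are contractible,
this boundary map extends to a $K_{\omega}$--equivariant map
$\wt{F}_{\omega}\rightarrow\wt{F}_{\phi(\omega)}'$. By Nielsen's theorem,
applied to the quotient surfaces, we can take the extension to be a
homeomorphism. We do this for one plane in each $K$--orbit, and obtain a
$K$--equivariant homeomorphism $\partial\wt{X}\rightarrow\partial\wt{Y}$ which
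takes $\partial_{i}\wt{X}$ to $\partial_{i}\wt{Y}$. As $\wt{Y}$ is
contractible, it extends to a $K$--equivariant map $\wt{X}\rightarrow\wt{Y}$.

Carry out this construction for one $V_{1}$--vertex in each $G$--orbit, and
extend equivariantly. There is no conflict, as each edge of $T$ meets just one
$V_{1}$--vertex. Then extend equivariantly over each $V_{0}$--vertex space,
using the contractibility of the corresponding vertex space of $\wt{N}$. The
resulting $G$--equivariant map $\wt{M}\rightarrow\wt{N}$ covers the required
map $f$.
\end{proof}

\section{Johannson's Deformation Theorem and earlier proofs}\label{sec:manifolds}

Let $M$ and $N$ be orientable Haken $3$--manifolds with incompressible
boundary. Their JSJ decompositions realise $\Gamma_{G}$ and $\Gamma_{H}$, by
\cite{SS02} and \cite{SS05}. As $N$ is aspherical, any homotopy equivalence
$M\rightarrow N$ is homotopic to a map $f$ as in Theorem \ref{thm:main}. One
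now finishes as in \cite{RSS}. By Waldhausen's theorem \cite{Waldhausen} (see
Theorem 13.6 of \cite{Hempel}), a homotopy equivalence of Haken manifolds
which is a homeomorphism between their boundaries is homotopic, relative to
the boundary, to a homeomorphism. Applying this to each $V_{1}$--vertex space
gives Johannson's Deformation Theorem.

The argument of \cite{RSS} works in the covers of $M$ and $N$ determined by a
component of $\partial_{0}X$. Closed components, annuli, and bounded
components carrying a subgroup of finite index are treated first. For the
remaining components, Propositions 2.3 to 2.11 of \cite{RSS} compute relative
homology groups of both covers and compare their ranks to find a surface in
$\partial_{0}Y$. The maps so obtained are then made compatible by an induction
in which edge annuli are flipped.

Two ingredients of that argument have counterparts here. Lemma
\ref{lem:enclosing} uses the enclosing property much as their Proposition 2.3
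does. Step 1 of Proposition \ref{prop:fixedpoint} plays the part of their
calculation that the second relative homology of the cover of $M$ is generated
by edge annuli. The simplification comes from using this step to kill the
obstruction to a fixed point. Closed and bounded surfaces are then handled
together, the index plays no role, and no homology of the intermediate covers
of $N$ has to be computed. The fixed point is a single boundary plane, so no
surface has to be extracted from a homology class. It is unique, so the
direction in which to map each edge annulus is known in advance, and the
induction disappears.

Finally, we need less from the literature. The proof in \cite{RSS} also uses
Proposition 2.5 of \cite{RSS2} on annuli in $V_{1}$--vertices, the theorem of
\cite{BE} on splitting a pair along a subgroup, and a lemma of Kropholler and
Roller on commensurable boundary groups. None of these is used above. Our
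argument applies to any bipartite decomposition which is common to the two
pairs and satisfies (A) and (B) for both.

\end{document}
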